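# Sobolev stability of hydrostatic balance on the plane with horizontal dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that hydrostatic equilibrium for the 2D Boussinesq equations with only horizontal viscosity and horizontal diffusion is asymptotically stable in $H^s(\mathbb R^2)$ for every $s>1$. No localization or symmetry is assumed, and smallness is needed only in $B^1_{2,1}$. The case $s=2$ solves the problem left open by Dong, Wu, Xu and Zhu. Stability fails for $0<s<1$. It also fails for every $s>1$ if any one of viscosity, diffusion or stratification is removed. In particular, the zero solution of the 2D Navier–Stokes equations with horizontal viscosity is unstable in $H^2(\mathbb R^2)$.

## 1. Introduction

Write $(x,z)\in\mathbb R^2$, $v=(u,w)$ and $U=(u,w,\theta)$. Perturbations of hydrostatic equilibrium with buoyancy frequency $N$ satisfy

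$$
\begin{aligned}
\partial_tv+v\cdot\nabla v+\nabla p&=\nu\,\partial_x^2v+N\theta e_2,\qquad \nabla\cdot v=0,\\
\partial_t\theta+v\cdot\nabla\theta&=\kappa\,\partial_x^2\theta-Nw.
\end{aligned}\tag{B}
$$

For $N=0$ and $\theta=0$ this is the Navier–Stokes system with horizontal viscosity. All initial velocities below are divergence free.

### Previous results

Dong, Wu, Xu and Zhu [3] proved $H^2$ stability for (B) on $\mathbb T\times\mathbb R$, using a horizontal Poincaré inequality. They singled out Sobolev stability on $\mathbb R^2$ as an open problem.

The best result on $\mathbb R^2$ that we know is due to Wu, Yan and Zhu [13]. They prove stability, with decay rates, for data small in $H^k\cap W^{3,1}$ with $k\ge14$. Their proof rests on dispersive decay rates, which require the integrability hypothesis. A bound on vertical derivatives alone is stated in the preprint [8], but the passage from (27) to (28) there omits a factor $t$, so that argument is not uniform in time.

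For Navier–Stokes with viscosity in one direction, $H^2$ stability is known on $\mathbb T\times\mathbb R$ [4]. On $\mathbb R^2$, Paicu and Zhu [10] proved it for reflection-symmetric data with small weighted vorticity. Wang, Wu and Zhu [12] treat fractional dissipation of order less than two. These works leave open the stability question for general small $H^2(\mathbb R^2)$ data.

### New results

For $\nu,\kappa>0$, every $H^1$ datum has a unique global strong solution (see Section 2).

**Theorem 1 (stability).** *Let $\nu,\kappa,N>0$ and $s>1$. There are $\varepsilon_0,C>0$, depending only on $\nu,\kappa,s$, with the following property. If $U_0\in H^s(\mathbb R^2)$ and*

$$\|U_0\|_{L^2}+N^{-1/2}\|U_0\|_{\dot B^1_{2,1}}\le\varepsilon_0,\tag{1.1}$$

*then $U\in C([0,\infty);H^s)$ and*

$$\sup_{t\ge0}\|U(t)\|_{H^s}^2+\int_0^\infty\|\partial_xU\|_{H^s}^2\,dt\le C\|U_0\|_{H^s}^2,\qquad \lim_{t\to\infty}\|U(t)\|_{H^s}=0.$$

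Condition (1.1) holds whenever $\|U_0\|_{H^s}$ is small enough.

**Theorem 2 (instability).** *Let $\nu,\kappa,N\ge0$, and assume one of the following:*

* *(a) $\nu,\kappa>0$ and $0<s<1$;*
* *(b) $N=0$, $\nu>0$ and $s>1$;*
* *(c) exactly one of $\nu,\kappa$ is zero, and $s>1$.*

*Then for every $\varepsilon>0$ there are $U_0\in C_c^\infty(\mathbb R^2)$ and $T>0$ with*

$$\|U_0\|_{H^s}\le\varepsilon,\qquad\|U(T)\|_{H^s}\ge1/\varepsilon.$$

*In (b), the solution is smooth and $\theta\equiv0$. In (c), the conclusion holds for every weakly continuous weak solution satisfying the energy inequality.*

Thus, when $\nu+\kappa>0$ and $s>1$, **the equilibrium is stable in $H^s(\mathbb R^2)$ if and only if $\nu\kappa N>0$.** We do not decide stability in $H^1$ itself. Theorem 2 concerns Lyapunov stability and does not assert that a single solution is unbounded.

### Method

Long internal waves of vertical frequency $\zeta$ travel horizontally at speed $N/|\zeta|$. After integration in $z$, the energy of each frequency block therefore obeys a one-dimensional balance law, and different blocks have different speeds. This gives a space-time $L^2$ bound for the product of two separated blocks. Three vertical frequencies that sum to zero cannot have nearly equal moduli, so this bound controls the whole nonlinearity. No decay rate is used.

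The interaction functional goes back to Glimm [5]. See [1] for viscous waves and [11] for dispersive waves. Bootstrapping translation-uniform bilinear estimates to treat nonlocalized data is an idea of Ifrim and Tataru [7]; see also [6]. Parts (b) and (c) of Theorem 2 use the principle that large Lagrangian deformation amplifies high-frequency perturbations [2, 9].

## 2. Preliminaries

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the spatial $L^2$ norm and inner product, and $(\xi,\zeta)$ for the Fourier variables. Set $\nabla^\perp=(-\partial_z,\partial_x)$ and $\omega=w_x-u_z$. Then $v=\nabla^\perp\Delta^{-1}\omega$ and

$$\partial_t\omega+v\cdot\nabla\omega=\nu\omega_{xx}+N\theta_x.\tag{2.1}$$

On a time interval $[0,T]$, put $\|f\|_X=\|f\|_{L^\infty_tL^2}+\|f_x\|_{L^2_tL^2}$. The one-dimensional inequalities $\|f\|_{L^2_xL^\infty_z}^2\lesssim\|f\|\|f_z\|$ and $\|g\|_{L^\infty_xL^2_z}^2\lesssim\|g\|\|g_x\|$ give

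$$\|fg\|^2\lesssim\|f\|\|f_z\|\|g\|\|g_x\|,\qquad\|g\|_{L^6_{t,x}L^2_z}\lesssim\|g\|_X.\tag{2.2}$$

Let $\nu,\kappa>0$. A *strong solution* is one with $U,\nabla U\in X$ for all finite $T$. We recall the standard existence and uniqueness argument. The energy identity gives

$$\|U\|_X\lesssim\|U_0\|,\tag{2.3}$$

and (2.1) then bounds $\|\omega\|_X$ for finite $T$. If $\nabla\cdot V=0$, then $\|\partial_zV_2\|\le\|V_x\|$, so (2.2) gives

$$\int|V\cdot\nabla U||W|\lesssim\|U_x\|_{H^1}\|V\|(\|W\|\|W_x\|)^{1/2}+\|U_z\|(\|V\|\|V_x\|\|W\|\|W_x\|)^{1/2}.$$

Take $V=W=\nabla^\perp\theta$, with $v$ in place of $U$. Gronwall's lemma then bounds $\|\nabla\theta\|_X$. Applied to a difference of solutions, the same inequality gives uniqueness and continuous dependence in $C([0,T];L^2)$.

Smooth solutions, meaning solutions in every $H^m$, persist while their $H^3$ norm is bounded. If only one of $\nu,\kappa$ is positive, (2.1) still bounds $\|\omega\|$ on finite intervals. Weak solutions satisfying the energy inequality then exist globally by compactness.

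## 3. The bilinear estimate

Replacing $U$ by $N^{-1/2}U(t/N,x/\sqrt N,z/\sqrt N)$ reduces Theorem 1 to $N=1$, since we will estimate the $L^2$ and $\dot H^s$ norms separately. In Sections 3–5, $N=1$, $U$ is a strong solution, and implicit constants are independent of $T$.

### Definitions

Let $\lambda_j=2^{j/100}$ for $j\in\mathbb Z$. Take a smooth nonnegative partition of unity $P_j=\varphi(|D|/\lambda_j)$, with $P_j$ supported in $\lambda_{j-1}\le|(\xi,\zeta)|\le\lambda_{j+1}$. Write $U_j=P_jU$ and $U_{\le j}=P_{\le j}U$.

Let $\delta\le1/10$ be an absolute constant, fixed below. Let $\Pi$ be a multiplier with values in $[0,1]$, homogeneous of degree zero, smooth away from the origin and even in each variable. We require it to equal $1$ for $|\xi|\le\delta|\zeta|/2$ and $0$ for $|\xi|\ge\delta|\zeta|$. On the spectrum of $\Pi U_j$,

$$\lambda_{j-2}\le|\zeta|\le\lambda_{j+1},\qquad|\xi|\le2\delta\lambda_j.\tag{3.1}$$

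An *average* of a family of expressions is a superposition of them with coefficients of total mass $O(1)$. An *average of $f$* is an average of spatial translates of components of $f$. Define

$$\mathsf B(f,g)=\sup_{a\in\mathbb R^2}\big\|\,|f(t,\cdot+a)|\,|g(t,\cdot)|\,\big\|_{L^2_tL^2}.$$

Replacing $f$ or $g$ by an average increases $\mathsf B$ by at most a constant factor.

For $E\in L^1([0,T]\times\mathbb R)$, set

$$\|E\|_*=\inf\{\|F\|_{L^{3/2}_{t,x}}+\|S\|_{L^1_{t,x}}:E=\partial_xF+S\}.$$

In any such decomposition, $F(t,\pm\infty)=0$ for almost every $t$. Hence

$$\int_0^T\Big|\int E\,dx\Big|dt\le\|E\|_*\le\|E\|_{L^1}.\tag{3.2}$$

Define the multipliers $A_j^0U=U_j$ and $A_j^\pm U=\Pi P_j(|D|^{-1}\omega\pm\theta)$. For $\alpha\in\{0,+,-\}$, put

$$n_j^\alpha(t,x)=\int A_j^\alpha U\cdot A_j^\alpha(v\cdot\nabla U)\,dz.$$

The quantities we will control are

$$m_j^2=\|U_j\|_X^2+\sum_\alpha\|n_j^\alpha\|_*,\qquad\eta=\|U\|_X+\sum_j\lambda_jm_j.$$

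**Proposition 3.** *If $k\ge j+4$, then $\mathsf B(\Pi U_j,\Pi U_k)\lesssim\lambda_jm_jm_k$.*

*Proof.* **Step 1: a balance law.** Fix a sign and put $h_j=A_j^\pm U$ and $\rho_j=\int h_j^2\,dz$. By (2.2),

$$\|\rho_j\|_{L^\infty_tL^1_x}+\|\rho_j\|_{L^3_{t,x}}\lesssim m_j^2.\tag{3.3}$$

With $\tilde h_j=A_j^\pm(\nu v,\kappa\theta)$, the system gives

$$\partial_th_j=\pm\partial_x|D|^{-1}h_j+\partial_x^2\tilde h_j-A_j^\pm(v\cdot\nabla U).\tag{3.4}$$

Choose an even $\chi\in C_c^\infty$ equal to $1$ on $[-2,2]$. On the set (3.1), the operator $\partial_x(|D|^{-1}-|D_z|^{-1})$ has symbol

$$r(\xi,\zeta)=i\xi\big((\xi^2+\zeta^2)^{-1/2}-|\zeta|^{-1}\big)\chi\big(\xi/(\delta\lambda_j)\big).$$

For $\zeta$ as in (3.1) and $n\le3$, we have $|\partial_\xi^nr|\le C\delta^3(\delta\lambda_j)^{-n}$ with $C$ absolute. Therefore

$$\partial_x|D|^{-1}h_j=\partial_x|D_z|^{-1}h_j+\int K(y)h_j(x-y)\,dy,$$

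where $K(y)$ is self-adjoint on $L^2_z$, is odd in $y$, and satisfies

$$\|K(y)\|_{\rm op}\le C\delta^4\lambda_j(1+\delta\lambda_j|y|)^{-3}.$$

Let $b(x,y)=\langle h_j(x),K(y)h_j(x-y)\rangle_{L^2_z}$. Since $b(x,-y)=-b(x+y,y)$,

$$2\int b(x,y)\,dy=-\partial_x\int\!\!\int_0^1y\,b(x+\sigma y,y)\,d\sigma\,dy.$$

Also $2|b(x,y)|\le\|K(y)\|_{\rm op}(\rho_j(x)+\rho_j(x-y))$.

Multiply (3.4) by $2h_j$ and integrate in $z$. We obtain

$$\partial_t\rho_j+\partial_x\mathcal J_j=S_j,\qquad\mathcal J_j=J_j+\Gamma_j+F_j,$$

with the following properties.

* $J_j=\mp\int h_j|D_z|^{-1}h_j\,dz$ has a fixed sign, and $\lambda_{j+1}^{-1}\rho_j\le|J_j|\le\lambda_{j-2}^{-1}\rho_j$.
* $|\Gamma_j|\le C_0\delta^2\lambda_j^{-1}\,\mu_j*\rho_j$, where $\mu_j$ is a probability measure on $\mathbb R$ and $C_0$ is absolute.
* $\|F_j\|_{L^{3/2}}+\|S_j\|_{L^1}\lesssim m_j^2$.

For the last property, the nonlinear term is covered by the definition of $m_j$. The dissipative term equals

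$$2\partial_x\int h_j\,\partial_x\tilde h_j\,dz-2\int\partial_xh_j\,\partial_x\tilde h_j\,dz,$$

and is covered by (2.2), since $\frac16+\frac12=\frac23$.

**Step 2: interaction.** Take the corresponding law for $k$, with either sign, translated by any amount in $x$. The functional $I(t)=\iint_{x<x'}\rho_j(x)\rho_k(x')$ satisfies

$$I'=\int(\rho_j\mathcal J_k-\mathcal J_j\rho_k)\,dx+\iint_{x<x'}\big(S_j(x)\rho_k(x')+\rho_j(x)S_k(x')\big).$$

Integrate in time. By (3.3), the contributions of $I$, of the sources $S$ and of the fluxes $F$ are $O(m_j^2m_k^2)$.

Let $\mathcal B<\infty$ be the supremum of $\iint\rho_j\rho_k\,dx\,dt$ over all translations. The terms containing $\Gamma$ contribute at most $2C_0\delta^2\lambda_j^{-1}\mathcal B$. The main term satisfies

$$\Big|\iint(\rho_jJ_k-J_j\rho_k)\Big|\ge(\lambda_{j+1}^{-1}-\lambda_{k-2}^{-1})\iint\rho_j\rho_k\ge c_0\lambda_j^{-1}\iint\rho_j\rho_k,$$

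where $c_0=\lambda_1^{-1}-\lambda_2^{-1}$. Fix $\delta$ with $4C_0\delta^2\le c_0$. Taking the supremum over translations gives $\mathcal B\lesssim\lambda_jm_j^2m_k^2$.

Bernstein's inequality gives $\|h_j\|_{L^\infty_z}^2\lesssim\lambda_j\rho_j$. Hence $\mathsf B(h_j,h_k)^2\lesssim\lambda_j^2m_j^2m_k^2$. Finally, $\Pi U_j$ is an average of $(A_j^+U,A_j^-U)$, and likewise for $k$. ∎

The remaining frequencies are controlled by dissipation. If $f$ or $g$ has spectrum in $\{|\xi|\ge\delta|\zeta|/2\}$, then (2.2) gives

$$\mathsf B(f,g)^2\lesssim\int_0^T\|f\|\|f_x\|\|g\|\|g_x\|\,dt\le\|f\|_X^2\|g\|_X^2.\tag{3.5}$$

Set $\beta_k^2=\int_0^T\|U\|\|U_x\|\|U_k\|\|\partial_xU_k\|\,dt$. Then $\beta_k\le\eta m_k$ and $\sum_k\beta_k^2\lesssim\|U\|_X^4$.

Split each factor using $\Pi$ and $1-\Pi$, and decompose only $\Pi U_{\le j}$ into blocks. For $k\ge j+4$, Proposition 3 and (3.5) yield

$$\mathsf B(U_{\le j},U_k)+\mathsf B(U_j,U_k)\lesssim m_k\sum_{i\le j}\lambda_im_i+\beta_k\lesssim\eta m_k,\tag{3.6}$$

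$$\mathsf B(U_j,U_k)\lesssim\lambda_jm_jm_k+\|U_j\|_X\|U_k\|_X\lesssim\eta m_j.\tag{3.7}$$

## 4. The nonlinearity

A *cubic term of type $(f_1,f_2,f_3)$* is formed as follows. Take a translate of a component of each $f_i$, apply $\partial_x$ to exactly one of them, multiply, and integrate in $z$.

**Lemma 4.** *A cubic term $E$ of type $(f_1,f_2,f_3)$ satisfies*

$$\|E\|_*\lesssim\mathsf B(f_1,f_2)\|f_3\|_X+\mathsf B(f_1,f_3)\|f_2\|_X.$$

*The same bound holds for $\int_{t_0}^T|\int E\,dx|\,dt$, with $\|f_i\|_X$ replaced by $\|\partial_xf_i\|_{L^2(t_0,T;L^2)}$.*

*Proof.* If the derivative falls on $f_2$ or $f_3$, use Cauchy–Schwarz. Otherwise write

$$E=\partial_x\int f_1f_2f_3\,dz-\int f_1\,\partial_x(f_2f_3)\,dz.$$

The second term has just been treated. The flux has $L^{3/2}$ norm at most $\mathsf B(f_1,f_2)\|f_3\|_{L^6_{t,x}L^2_z}$, and it does not contribute to $\int E\,dx$. ∎

**Lemma 5.** *For all $j,k,l$, a cubic term of type $(U_j,U_k,U_l)$ satisfies*

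$$\|E\|_*\lesssim\eta\,(m_jm_k+m_km_l+m_lm_j).$$

*Proof.* Suppose one index differs from both others by at least $4$. Take that factor as $f_1$ in Lemma 4, and use (3.6) and (3.7).

Otherwise all three indices lie in an interval $[i,i+6]$. Split each factor using $\Pi$ and $1-\Pi$. The term with three $\Pi$ factors vanishes: its vertical frequencies have moduli in $[\lambda_{i-2},\lambda_{i+7}]$, and $\lambda_{i+7}<2\lambda_{i-2}$, so they cannot sum to zero. In each remaining term, take a $(1-\Pi)$ factor as $f_1$ and use (3.5). ∎

**Proposition 6.** *For all $j$ and $\alpha$,*

$$\|n_j^\alpha\|_*\lesssim\eta\Big(\sum_{k>j-300}m_k\Big)^2.$$

*Proof.* Write $A=A_j^\alpha$ and $h=AU$. Then $A$ has a Schwartz kernel at scale $\lambda_j^{-1}$, and $h$ is an average of $U_j$. Put

$$U^{\rm lo}=U_{\le j-300},\qquad U^{\rm hi}=U-U^{\rm lo},\qquad\tilde U=\sum_{|k-j|\le100}U_k.$$

The Fourier supports give

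$$A(v\cdot\nabla U)=v^{\rm lo}\cdot\nabla h+[A,v^{\rm lo}]\cdot\nabla\tilde U+A(\tilde v\cdot\nabla U^{\rm lo})+\sum_{\substack{k,l>j-300\\|k-l|\le600}}A\,\nabla\cdot(v_k\otimes U_l).\tag{4.1}$$

We use two consequences of incompressibility. First, $\nabla w=\partial_x(w,-u)$. Second, $w_k=\partial_x\psi_k$, where $\psi_k=\Delta^{-1}\omega_k$ and $\lambda_k\psi_k$ is an average of $U_k$. Multiply (4.1) by $h$ and integrate in $z$.

*Transport term.* This gives $\frac12\partial_x\int u^{\rm lo}|h|^2\,dz$.

*Commutator.* Let $\mathcal K$ be the kernel of $A$, and write $\mathbf x=(x,z)$. Then

$$[A,f]g(\mathbf x)=-\int\!\!\int_0^1\mathcal K(\mathbf y)\,\big(\mathbf y\cdot\nabla f(\mathbf x-\sigma\mathbf y)\big)\,g(\mathbf x-\mathbf y)\,d\sigma\,d\mathbf y,$$

and $\int|\mathbf y||\mathcal K|\lesssim\lambda_j^{-1}$. For $(f,g)=(u^{\rm lo},\partial_x\tilde U)$, note that $\lambda_j^{-1}\nabla u^{\rm lo}$ is an average of $U^{\rm lo}$. For $(f,g)=(w^{\rm lo},\partial_z\tilde U)$, use the formula for $\nabla w$ and note that $\lambda_j^{-1}\partial_z\tilde U$ is an average of $\tilde U$.

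*Third term.* Write $\tilde v\cdot\nabla U^{\rm lo}=\tilde u\,\partial_xU^{\rm lo}+\partial_x(\lambda_j\tilde\psi)\,\lambda_j^{-1}\partial_zU^{\rm lo}$.

Each of these three contributions is therefore an average of cubic terms of type $(U^{\rm lo},U_j,U_k)$ with $|k-j|\le100$. Lemma 4 and (3.6) bound such a term by $C\eta m_jm_k$.

*Last sum.* Each summand equals $A\partial_x(u_kU_l)+A\partial_z(\partial_x\psi_k\,U_l)$. Since $\lambda_j\le8\lambda_k$, it contributes an average of cubic terms of type $(U_j,U_k,U_l)$. Apply Lemma 5 and sum. ∎

## 5. Proof of Theorem 1

### 5.1. Uniform bounds

The energy identity for $U_j$ and (3.2) give $\|U_j\|_X^2\lesssim\|P_jU_0\|^2+\|n_j^0\|_*$. By Proposition 6,

$$m_j\lesssim\|P_jU_0\|+\eta^{1/2}\sum_{k>j-300}m_k.$$

For $r>0$ and $q\in\{1,2\}$, Young's inequality for sequences gives

$$\|\lambda_j^rm_j\|_{\ell^q}\le C_r\|U_0\|_{\dot B^r_{2,q}}+C_r\,\eta^{1/2}\|\lambda_j^rm_j\|_{\ell^q}.\tag{5.1}$$

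First suppose that $U$ is smooth on $[0,T]$. By (3.2), $m_j$ is bounded for $j\le0$, decays faster than every power of $\lambda_j$ as $j\to\infty$, and is continuous in $T$. Thus the norms in (5.1) are finite, $\eta(T)$ is continuous, and $\eta(0)\lesssim\varepsilon_0$.

Taking $(r,q)=(1,1)$ and using (2.3), we get $\eta\le C\varepsilon_0+C\eta^{3/2}$. By continuity, $\eta\lesssim\varepsilon_0$ if $\varepsilon_0$ is small. After decreasing $\varepsilon_0$, (5.1) gives

$$\sum_j\lambda_j^{2r}m_j^2\lesssim\|U_0\|_{\dot H^r}^2,\qquad r\in\{\tfrac12,s,3\}.\tag{5.2}$$

The case $r=3$ shows that the smooth solution is global.

For general $U_0\in H^s$, use the data $P_{\le n}U_0$. Their solutions converge to $U$ in $C([0,T];L^2)$. For fixed $j$ and $T$, the blocks converge in $X$ and the functions $n_j^\alpha$ converge in $L^1$. Hence $m_j$ converges. By Fatou's lemma, $U$ satisfies $\eta\lesssim\varepsilon_0$ and (5.2) for $r=\frac12$ and $r=s$.

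Letting $T\to\infty$ proves the bound in Theorem 1. It also gives

$$\sum_j\lambda_j^{2s}\sup_{t\ge0}\|U_j(t)\|^2<\infty.\tag{5.3}$$

This implies continuity in $H^s$, and it reduces decay in $H^s$ to decay in $L^2$.

### 5.2. Decay

Now $T=\infty$, and constants may depend on the solution. Let $d(t_0)=\|U_x\|_{L^2(t_0,\infty;H^1)}$, which tends to $0$ as $t_0\to\infty$. Call $\int_{t_0}^\infty|\int E\,dx|\,dt$ the *tail* of $E$.

By (5.2), $m_k\lesssim\lambda_k^{-1/2}$. So the left side of (3.6) is $O((\lambda_j/\lambda_k)^{1/2}+\beta_k)$, which is bounded in $\ell^2(k\ge j+4)$ uniformly in $j$. Lemma 4, the proof of Lemma 5 and Cauchy–Schwarz give two facts, uniformly in the indices.

* **(T1)** A cubic term of type $(U_j,U_k,U_l)$ has tail $O(d(t_0))$.
* **(T2)** Let $f=U_j$ or $f=U_{\le j}$. The tails of cubic terms of type $(f,U_k,U_l)$, summed over $k,l\ge j+4$ with $|k-l|\le600$, total $O(d(t_0))$.

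**Step 1: each block tends to zero.** Fix $j$ and use the notation of Proposition 6, with $h=U_j$. Constants in this step may depend on $j$.

The functions $\|h_x\|^2$ and $\|\theta^{\rm lo}_x\|^2$ are integrable and Lipschitz in time, so they tend to zero. For $f=h$ or $f=\theta^{\rm lo}$, we have $\|f\|_\infty^2\lesssim\|f\|\|f_x\|$. Hence $\|\theta^{\rm lo}(t)\|_\infty\to0$ and $h\in L^4_tL^\infty$.

We also have

$$\|\partial_th\|\lesssim\|U_x\|_{H^1}.\tag{5.4}$$

Indeed, after the Leray projection the linear coupling terms are $\nabla^\perp\Delta^{-1}\theta_x$ and $-\Delta^{-1}\omega_x$. The nonlinear terms satisfy $\|P_j(uU_x)\|\lesssim\|u\|\|U_x\|$ and $\|wU_z\|^2\lesssim\|w\|\|u_x\|\|U_z\|\|U_{xz}\|$.

For $\ell>0$, set $Q=e^{\ell\partial_x^2}$, $g=Q^2h$ and $\Psi=g\cdot h_z$. Then $g$ is an average of $h$, uniformly in $\ell$. Pair (4.1) with $g$. Every term except $w^{\rm lo}h_z$ is covered by (T1) and (T2). Therefore

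$$\|Qh(t_1)\|^2\le\|Qh(t_0)\|^2+Cd(t_0)-2\int_{t_0}^{t_1}\!\!\int w^{\rm lo}\Psi.\tag{5.5}$$

The temperature equation gives

$$w^{\rm lo}=-\partial_t\theta^{\rm lo}+\kappa\theta^{\rm lo}_{xx}-P_{\le j-300}(v^{\rm hi}\cdot\nabla\theta)-P_{\le j-300}(v^{\rm lo}\cdot\nabla\theta_{\le j-100}).$$

Each of the four terms contributes $o(1)$ to (5.5) as $t_0\to\infty$, uniformly in $\ell$ and $t_1$.

1. Integrate by parts in time. The boundary terms are $O(\sup_{t\ge t_0}\|\theta^{\rm lo}\|_\infty)$. By (5.4), the remaining term is $O(\mathsf B(\theta^{\rm lo},h)\,d(t_0))$.
2. Integrate by parts in $x$. Since $\|\Psi_x\|\lesssim\|U_x\|$, the contribution is $O(d(t_0)^2)$.
3. Since $\|w^{\rm hi}\|\lesssim\|U_x\|$, we have $\|v^{\rm hi}\cdot\nabla\theta\|_{L^1}\lesssim\|U_x\|$. Also $\Psi$ is bounded in $L^2_tL^\infty$. The contribution is $O(d(t_0))$.
4. Let $\mathcal K$ be the kernel of $P_{\le j-300}$. The contribution is at most
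$$C\,\mathsf B(U_{\le j-100},h)\int|\mathcal K(a)|\,\big\||v^{\rm lo}(\cdot-a)|\,|h_z|\big\|_{L^2(t_0,\infty;L^2)}\,da.$$
This tends to zero by (3.6) and dominated convergence.

Since $\|(1-Q)h\|\le\sqrt\ell\,\|h_x\|\to0$, we obtain

$$\limsup_{t\to\infty}\|h(t)\|^2\le\|Qh(t_0)\|^2+o(1).$$

Let $\ell\to\infty$ and then $t_0\to\infty$. Thus $\|U_j(t)\|\to0$.

**Step 2: no energy escapes to zero frequency.** Now let $Q=P_{\le j}$ and $\mathcal F_j=\langle QU,v\cdot\nabla U\rangle$, so that $\frac12\frac d{dt}\langle QU,U\rangle\le-\mathcal F_j$. Antisymmetry of transport and the Fourier supports give

$$\mathcal F_j=\tfrac12\big\langle[Q,v^{\rm lo}]\cdot\nabla\tilde U,\tilde U\big\rangle-\sum_{k>j-300}\big\langle u_k\,\partial_xQU+\partial_x\psi_k\,\partial_zQU,\;U\big\rangle.$$

Expand the commutator as in Proposition 6 and apply (T2). The $k$-th summand is the $x$-integral of an average of cubic terms of type $(U_{\le j},U_k,U)$.

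* If $k>j+300$, only the blocks $U_l$ with $|l-k|\le100$ contribute in the last slot, and (T2) applies.
* If $k\le j+300$, the last factor may be replaced by $U_{\le j+500}$. Split the first and last factors into $U_{\le j-600}$ and boundedly many blocks. A term containing $U_{\le j-600}$ integrates to zero unless its other two factors are $U_k$ and $U_l$ with $|l-k|\le100$. So (T1) or (T2) applies to every term.

Hence $\int_{t_0}^\infty|\mathcal F_j|\,dt\le Cd(t_0)$, with $C$ independent of $j$. By Step 1 and (5.3),

$$\limsup_{t\to\infty}\|U(t)\|^2=\limsup_{t\to\infty}\langle QU,U\rangle\le\langle P_{\le j}U(t_0),U(t_0)\rangle+Cd(t_0).$$

Let $j\to-\infty$ and then $t_0\to\infty$. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

Fix $\varepsilon\in(0,1)$ and a large number $A$. In each case we construct a solution with

$$\|U_0\|_{H^s}\le C\varepsilon,\qquad\|U(T)\|_{H^s}\ge c\,\varepsilon A^\gamma,$$

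where $c,C,\gamma>0$ are independent of $\varepsilon$ and $A$. This suffices. Constants in $O(\cdot)$ may depend on $\varepsilon$ and $A$.

Suppose a smooth field $U^a$, with divergence-free velocity, solves (B) up to an error $\mathcal R$. Write $W=U-U^a=(v',\theta')$. The usual weak–strong argument gives, in integrated form,

$$\tfrac12\tfrac d{dt}\|W\|^2+\nu\|v'_x\|^2+\kappa\|\theta'_x\|^2\le\int|v'\cdot\nabla U^a||W|+\|\mathcal R\|\|W\|.\tag{6.1}$$

Call a field *symmetric* if $u$ is even in $z$ and $w,\theta$ are odd in $z$. In cases (a) and (b), uniqueness preserves symmetry. For symmetric $W$, we have $w'(x,0)=0$ and $w'_z=-u'_x$, so

$$\|w'\|_{L^2(|z|\le h)}\le h\|u'_x\|\qquad(h>0).\tag{6.2}$$

### 6.1. Case (a): shear in a thin layer

Let $h\to0$, and set

$$k=h^s,\qquad L=\frac{\varepsilon^2}{A^2h},\qquad T=k^{-2},\qquad(Y,Z)=(x/L,z/h).$$

Choose $G,\Phi\in C_c^\infty(\mathbb R^2)$, both odd in $Z$. We require that $G\not\equiv0$, that $G$ vanishes near $Z=0$, and that $\Phi=Z|Z|/2$ near $\operatorname{supp}G$. Define

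$$v^a=-Akh\,\nabla^\perp_{x,z}\big[\Phi(Y,Z)\big],\qquad\theta^a=Ak\,e^{-\kappa k^2t}G(Y,Z)\cos(kx-Ak^2t|Z|).$$

Take $U_0=U^a(0)$. Since $Ak(Lh)^{1/2}=\varepsilon h^s$, we have $\|U_0\|\le C\varepsilon h^s$ and $\|U_0\|_{H^1}\le C\varepsilon h^{s-1}$ for small $h$. By interpolation, $\|U_0\|_{H^s}\le C\varepsilon$.

On $\operatorname{supp}G$ we have $v^a=(Ak|Z|,0)$, which transports the phase exactly. The function $\pi=\int_{-\infty}^z\theta^a$ is compactly supported, and $\theta^ae_2=\nabla\pi-\pi_xe_1$. The error therefore consists of

$$v^a\cdot\nabla v^a,\qquad \nu v^a_{xx},\qquad N\pi_xe_1,\qquad Nw^a,$$

and the terms in which $\partial_x$ falls on $G$. Each has $L^2$ norm $O(kh^{1+s})$. Thus $\int_0^T\|\mathcal R\|\,dt=O(h)$.

Next, $|U^a_x|=O(k^2)$, $|U^a_z|=O(k/h)$, and $U^a$ is supported in $|z|\le Ch$. By (6.2), the integral in (6.1) is

$$O\big(k^2\|W\|^2+k\|u'_x\|\|W\|\big).$$

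Since $k^2T=1$, Young's inequality and Gronwall's lemma give $\|W(T)\|=O(h)=o(h^s)$.

For small $h$ we have $\|\theta^a(T)\|\ge c\varepsilon h^s$. Its vertical frequencies concentrate at $\pm A/h$: since $G$ is smooth, the part with $|\zeta|\le A/(2h)$ has norm at most $CA^{-1}\varepsilon h^s$. Therefore $\|\theta(T)\|_{H^s}\ge c\varepsilon A^s$ for $A$ large and $h$ small. ∎

### 6.2. Case (b): compression by a Burgers rarefaction

Take $\theta\equiv0$. Smooth solutions are global, by the maximum principle for $\omega$ and the Beale–Kato–Majda criterion.

**The background flow.** Choose $b_0\in C_c^\infty(\mathbb R)$ with $b_0(Y)=AY$ on $[-1,1]$ and $b_0'\ge-\frac12$. The solution of $b_\tau+bb_Y=0$ with datum $b_0$ is smooth for $0\le\tau\le1$. It equals $AY/(1+A\tau)$ for $|Y|\le1+A\tau$.

Choose an odd $g\in C_c^\infty(\mathbb R)$ with $g'(0)=1$. For large $R$, put $L=R^4$ and $T=R^7$. Let $\bar v$ be the symmetric solution with datum

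$$\bar v_0=-R^{-3}\nabla^\perp\big[b_0(x/L)g(z)\big].$$

Then $\|\bar v_0\|_{H^s}=O(R^{-1})$.

The pressure satisfies $-\Delta\bar p=2\nabla\cdot(\bar u\,\bar v_x)$. After Fourier transformation in $x$, the $z$-kernels of $\nabla\Delta^{-1}$ are uniformly bounded. Hence

$$\|\bar p(\cdot,0)\|_{L^2_x}\lesssim\int\|\bar u\,\bar v_x\|_{L^2_x}\,dz\lesssim\|\bar v\|^{1/2}\|\bar v_x\|^{3/2}.$$

The energy and enstrophy identities now give $\|\bar p|_{z=0}\|_{L^2_{t,x}}\lesssim\|\bar v_0\|_{H^1}^2=O(R^{-2})$.

Let $(\tau,Y)=(t/T,x/L)$. Write $\bar u|_{z=0}=R^{-3}\tilde b(\tau,Y)$ and $\bar p|_{z=0}=R^{-6}\pi(\tau,Y)$. Since $\bar w|_{z=0}=0$,

$$\tilde b_\tau+\tilde b\tilde b_Y-\frac\nu R\tilde b_{YY}=-\pi_Y,\qquad\|\pi\|_{L^2_{\tau,Y}}=O(R^{-3/2}).$$

The difference $e=\tilde b-b$ vanishes initially and satisfies

$$\frac d{d\tau}\|e\|^2+\frac\nu R\|e_Y\|^2\le O(1)\big(\|e\|^2+R^{-2}+R\|\pi\|^2\big).$$

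Therefore

$$\|e\|_{L^2(0,1;H^1)}=O(R^{-1/2}).\tag{6.3}$$

**A test function.** Fix an integer $n$ with $2n>s$. Choose $G\in C_c^\infty((-1,1)^2)$, odd in $Z$, such that $F_0=\partial_Z^{2n}G$ has $L^2$ norm $1$. The function

$$F(\tau,Y,Z)=F_0\big(Y/(1+A\tau),(1+A\tau)Z\big)$$

solves $F_\tau+bF_Y-Zb_YF_Z=0$. For large $M$, put

$$f=(M/L)^{1/2}F(t/T,x/L,Mz),\qquad r=f_t+\bar v\cdot\nabla f+\nu f_{xx}.$$

Then $\|f(t)\|=1$. Taylor expansion of $\bar v$ at $z=0$ and (6.3) give

$$\lim_{M\to\infty}\int_0^T\|r\|\,dt=\int_0^1\Big\|eF_Y-Ze_YF_Z+\frac\nu RF_{YY}\Big\|\,d\tau=O(R^{-1/2}).$$

Fix $R$ so that this limit is below $1/4$ and $\|\bar v_0\|_{H^s}\le\varepsilon$. From now on only $M$ varies.

**The perturbation.** Let $v=\bar v+v'$ be the symmetric solution with

$$v'_0=\varepsilon M^{1-s}\nabla^\perp\partial_z^{-2}f(0)\in C_c^\infty.$$

Then $\|v_0'\|_{H^s}\le C\varepsilon$ and $\omega_0'=\varepsilon M^{1-s}(f(0)+O_{L^2}(M^{-2}))$. By (6.1), $\|v'\|_X=O(M^{-s})$. The equation

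$$\omega'_t+v\cdot\nabla\omega'-\nu\omega'_{xx}=-v'\cdot\nabla\bar\omega$$

gives $\|\omega'(t)\|\le\varepsilon M^{1-s}+O(M^{-s})$. It also gives

$$\frac d{dt}\langle\omega',f\rangle=\langle\omega',r+v'\cdot\nabla f\rangle-\langle v'\cdot\nabla\bar\omega,f\rangle.$$

Since $f$ is supported in $|z|\le1/M$, (6.2) yields

$$\int_0^T\|v'\cdot\nabla f\|\,dt=O(M^{1/2}\|v'\|_X)\to0.$$

Integration by parts gives $\langle\bar\omega,f\rangle=O(M^{-2n})$. Thus, for large $M$,

$$\langle\omega(T),f(T)\rangle\ge\tfrac12\varepsilon M^{1-s}.$$

By scaling, $\||D_z|^{1-s}f(T)\|=C((1+A)M)^{1-s}$, where $C$ is finite because $2n>s$. Duality gives $\|v(T)\|_{H^s}\ge c\varepsilon A^{s-1}$. ∎

### 6.3. Case (c): a long, weak shear

**The background flow.** Choose $\Phi_0\in C_c^\infty(\mathbb R^2)$ equal to $-z^3/6$ near the origin. For large $L$, put

$$\Phi=\varepsilon L^{-1/2}\Phi_0(x/L,z),\qquad v^a=\nabla^\perp\Phi_z,\qquad\theta^a=-Nt\,\Phi_{xz},\qquad T=AL^{1/2}/\varepsilon.$$

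Then $\|U^a(0)\|_{H^s}\le C\varepsilon$ and $\partial_t\theta^a=-Nw^a$. Modulo a gradient, $\theta^ae_2$ equals $Nt\,\Phi_{xx}e_1$. Consequently, on $[0,T]$,

$$\|U^a\|_{W^{4,\infty}}=O(L^{-1/2}),\qquad\|\mathcal R\|_{H^3}=O(L^{-3/2}).$$

Let $\bar U$ be the smooth solution with datum $U^a(0)$, and let $y=\|\bar U-U^a\|_{H^3}$. The standard $H^3$ energy estimate gives

$$y'\le O(1)\,(L^{-1/2}y+y^2+L^{-3/2}).$$

For large $L$, the solution $\bar U$ is therefore smooth on $[0,T]$, and $y=O(L^{-1})$. In particular,

$$\int_0^T\|\nabla\bar U\|_\infty\,dt=O(1),\qquad\int_0^T\big(\|\nabla\bar\theta\|_\infty+\|\bar v-v^a\|_{W^{1,\infty}}\big)\,dt=O(L^{-1/2}).\tag{6.4}$$

Near the origin, $v^a=(\varepsilon L^{-1/2}z,0)$. By (6.4), the particle starting at the origin stays within $O(L^{-1/2})$ of it. Let $\phi$ be transported by $\bar v$, with $\phi(0)=x$. At this particle, $\nabla\phi(T)\to(1,-A)$ as $L\to\infty$.

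Fix $L$ so large that $|\nabla\phi(T)|>A$ at this particle and

$$\exp\Big(\int_0^T\|\nabla\bar U\|_\infty\,dt\Big)\int_0^T\|\nabla\bar\theta\|_\infty\,dt\le\tfrac14.\tag{6.5}$$

Let $a$ be transported by $\bar v$, with $a(0)\in C_c^\infty$ and $\|a(0)\|^2=2$. Choose its initial support so close to the origin that $|\nabla\phi(T)|\ge A$ on $\operatorname{supp}a(T)$.

Then $f=a\cos(M\phi)$ is transported by $\bar v$. Since $\nabla\phi\ne0$, the standard expansion of a Fourier multiplier on an oscillating function gives, for every real $r$,

$$M^{-r}\|f(t)\|_{H^r}\longrightarrow2^{-1/2}\big\||\nabla\phi(t)|^ra(t)\big\|\qquad(M\to\infty),\tag{6.6}$$

uniformly on $[0,T]$. The limit equals $1$ at $t=0$. For $r<0$ it is at most $A^r$ at $t=T$.

We perturb $\bar U$ in one of two ways, writing $U=\bar U+(v',\theta')$. In both, the initial perturbation has $H^s$ norm at most $C\varepsilon$, and (6.1) gives

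$$\|(v',\theta')\|_{L^\infty_tL^2}+\sqrt\nu\,\|v'_x\|_{L^2_tL^2}+\sqrt\kappa\,\|\theta'_x\|_{L^2_tL^2}=O(M^{-s}).$$

By (6.6), the pairings of $f$ with $\bar\theta$ and $\bar\omega$ decay faster than every power of $M$.

**The case $\kappa=0<\nu$.** Take $v_0'=0$ and $\theta_0'=\varepsilon M^{-s}f(0)$. Then

$$\frac d{dt}\langle\theta',f\rangle=-N\langle w',f\rangle-\langle v'\cdot\nabla\bar\theta,f\rangle+\langle\theta',v'\cdot\nabla f\rangle.$$

Integrate in time. The first term contributes $O(M^{-s-1})$, because $\|\nabla w'\|=\|v'_x\|$ and $\|f\|_{H^{-1}}=O(M^{-1})$. The second contributes at most $(\frac14+o(1))\varepsilon M^{-s}$ in absolute value, by (6.1) and (6.5). The third contributes $O(M^{1-2s})=o(M^{-s})$.

Hence $\langle\theta(T),f(T)\rangle\ge\frac12\varepsilon M^{-s}$ for large $M$. Now (6.6) with $r=-s$ gives $\|\theta(T)\|_{H^s}\ge c\varepsilon A^s$.

**The case $\nu=0<\kappa$.** Take $\theta_0'=0$ and $v_0'=-\varepsilon M^{-s-1}\nabla^\perp f(0)$. Then $\langle\omega_0',f(0)\rangle=(1+o(1))\varepsilon M^{1-s}$. Testing the momentum equation with $\nabla^\perp f$ gives

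$$\frac d{dt}\langle\omega',f\rangle=\langle N\theta'_x-v'\cdot\nabla\bar\omega,f\rangle-\int v'\otimes v':\nabla\nabla^\perp f.$$

The time integral of the right side is $O(M^{-s}+M^{2-2s})=o(M^{1-s})$. Now (6.6) with $r=1-s$ gives $\|v(T)\|_{H^s}\ge c\varepsilon A^{s-1}$. This proves Theorem 2. ∎

## References

1. S. Bianchini, A. Bressan, *Vanishing viscosity solutions of nonlinear hyperbolic systems*, Ann. of Math. 161 (2005).
2. J. Bourgain, D. Li, *Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces*, Invent. Math. 201 (2015).
3. B. Dong, J. Wu, X. Xu, N. Zhu, *Stability and exponential decay for the 2D anisotropic Boussinesq equations with horizontal dissipation*, Calc. Var. PDE 60 (2021), 116; arXiv:2009.13445.
4. B. Dong, J. Wu, X. Xu, N. Zhu, *Stability and exponential decay for the 2D anisotropic Navier–Stokes equations with horizontal dissipation*, J. Math. Fluid Mech. 23 (2021).
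5. J. Glimm, *Solutions in the large for nonlinear hyperbolic systems of equations*, Comm. Pure Appl. Math. 18 (1965).
6. M. Ifrim, B. Pineau, D. Tataru, *Rough global solutions for 3D gravity waves with nonlocalized data*, arXiv:2611.36584.
7. M. Ifrim, D. Tataru, *Global solutions for 1D cubic defocusing dispersive equations: Part I*, Forum Math. Pi 11 (2023).
8. H. S. Jin, M. Kwak, B. Lkhagvasuren, *A new stability result for the 2D Boussinesq equations with horizontal dissipation*, arXiv:2308.07524.
9. H. Koch, *Transport and instability for perfect fluids*, Math. Ann. 323 (2002).
10. M. Paicu, N. Zhu, *Stability for the Navier–Stokes and incompressible porous media equations with only vertical dissipation on $\mathbb R^2$*, arXiv:2611.23937.
11. F. Planchon, L. Vega, *Bilinear virial identities and applications*, Ann. Sci. Éc. Norm. Supér. 42 (2009).
12. Z. Wang, J. Wu, N. Zhu, *Stability and decay for the 2D anisotropic Navier–Stokes equations with fractional horizontal dissipation on $\mathbb R^2$*, arXiv:2601.16110.
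13. J. Wu, M. Yan, N. Zhu, *Stability for the Boussinesq equations with horizontal dissipation near the hydrostatic balance on $\mathbb R^2$*, arXiv:2607.19071.
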